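\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\fld}{\mathbb{F}}
\newcommand{\Fld}{\mathbb{E}}
\newcommand{\cism}{\mathfrak{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Quadratic quandles and the Alexander matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K12; Secondary 57K14}
\keywords{Links, quandle cocycle invariants, Alexander module}

\begin{abstract}
  Litherland proved that the cocycle invariant of a link associated to
  a quadratic quandle $\fld_p[t,t^{-1}]/(h)$ equals $\Gamma_p^rp^{2s}$,
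  where $r$ and $s>0$ are the rank and nullity of a Hermitian form. We
  give a short proof based on one identity for this form. Combined with
  a coloring of the regions of the diagram, the same identity shows
  that the form is the derivative of the Alexander matrix. It follows
  that, for every link, $r$ is the number of primary summands
  $\fld_p[t,t^{-1}]/(h)$ of the mod $p$ Alexander module. Litherland
  conjectured this, and verified it for torus and two-bridge knots by
  separate calculations, which are no longer needed.
\end{abstract}

\maketitle

\section{Quadratic quandles and colorings}
In \cite{L}, Litherland studies the cocycle invariants of Carter,
Jelsovsky, Kamada, Langford and Saito \cite{CJKLS} for a family of
Alexander quandles of order $p^2$. He expresses the invariant through
the rank of a Hermitian form (Theorem 2.1 of \cite{L}), and conjectures
a value for that rank. His \S\S4--5 and appendix confirm the value for
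two-bridge knots and for a class of torus links containing all torus
knots. Here we prove the formula in \S\ref{sec:sum}, and find the rank
for all links in \S\S\ref{sec:regions}--\ref{sec:rad}. The proofs use
only linear algebra and the fact that a strand enters crossings as often
as it leaves them. No result of \cite{L} is assumed.

Let $p$ be a prime, let $\Fld$ be the field of order $p^2$, and write
$\bar x=x^p$. Fix $\theta\in\Fld\setminus\fld_p$ with
$\theta\bar\theta=1$, and a non-zero $\cism\in\Fld$ with
$\bar\cism=-\cism$. Put $\Lambda_p=\fld_p[t,t^{-1}]$ and
$h=(t-\theta)(t-\bar\theta)$, and identify $\Fld$ with $\Lambda_p/(h)$
by $t\mapsto\theta$. The quadratic quandle is $\Fld$ with the operation
$x^y=\theta x+(1-\theta)y$, and the cocycle in question is
$\phi(x,y)=\cism(x\bar y-\bar xy)$.

Let $D$ be a diagram of an oriented link $K$. A crossing $c$ has an
over-arc $\omega=\omega(c)$, and under-arcs $\rho=\rho(c)$ and
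$\lambda=\lambda(c)$ on the right and left of $\omega$. The incoming
under-arc is $\rho$ if $\sign(c)=1$, and $\lambda$ if $\sign(c)=-1$. The
mod $p$ Alexander module $A$ of $K$ is the $\Lambda_p$-module generated
by the arcs, with the relators
\begin{equation}\label{eq:relator}
  t\rho(c)+(1-t)\omega(c)-\lambda(c).
\end{equation}
In the primary decomposition of $A$, let $\nu_0$ count the summands
$\Lambda_p$, let $\nu_h$ count the summands $\Lambda_p/(h^e)$ with
$e\geq1$, and let $\nu_h'$ count those with $e=1$.

A coloring is a function $f$ from the arcs to $\Fld$ such that
$f\lambda=(f\rho)^{f\omega}$ at each crossing. The colorings form the
$\Fld$-vector space $V=\Hom_{\Lambda_p}(A,\Fld)$. A cyclic summand
$\Lambda_p/(d)$ of $A$ contributes one dimension to $V$ if $h\mid d$,
and none otherwise, so
\begin{equation}\label{eq:dim}
  \dim V=\nu_h+\nu_0.
\end{equation}
Litherland's Hermitian form on $V$ is
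\[
  \eta(f,g)=\cism\sum_c\sign(c)
  \bigl(f\rho\,\overline{g\omega}-f\omega\,\overline{g\rho}\bigr).
\]
The Boltzmann weight $B(f)=\sum_c\sign(c)\phi(f\rho,f\omega)\in\fld_p$
is $\eta(f,f)$. If $u$ generates the cyclic group $C_p$ of order $p$,
the cocycle invariant is
\[
  \Phi_\phi(K)=\sum_{f\in V}u^{B(f)}\in\z[C_p].
\]

\section{The state sum}\label{sec:sum}
For $f\in V$, let $\delta f=f\rho-f\omega$, a function of the crossing.
\begin{lemma}\label{lem:eta}
  For $f,g\in V$, we have
  $\eta(f,g)=\cism(\bar\theta-1)\sum_c\sign(c)\,
  f\omega\,\overline{\delta g}$.
\end{lemma}
\begin{proof}
  Put $X=\sum_c\sign(c)\,\delta f\,\overline{g\omega}$ and
  $Y=\sum_c\sign(c)\,f\omega\,\overline{\delta g}$, so that
  $\eta(f,g)=\cism(X-Y)$. The changes in $f\bar g$ along each component
  of $K$ add up to zero. Since $f\rho=f\omega+\delta f$ and
  $f\lambda=f\omega+\theta\,\delta f$, and likewise for $g$, this gives
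  \[
    0=\sum_c\sign(c)\bigl(f\lambda\,\overline{g\lambda}
      -f\rho\,\overline{g\rho}\bigr)=(\theta-1)X+(\bar\theta-1)Y.
  \]
  Hence $X=\bar\theta Y$.
\end{proof}
\begin{theorem}[Litherland]\label{thm:main}
  Let $\Gamma_p=1+(p+1)(u+\cdots+u^{p-1})$, and let $r$ and $s$ be the
  rank and nullity of $\eta$. Then $\Phi_\phi(K)=\Gamma_p^rp^{2s}$, and
  $s=\nu_h+\nu_0-r>0$.
\end{theorem}
\begin{proof}
  A constant coloring $g$ has $\delta g=0$, so it lies in the radical of
  $\eta$ by Lemma \ref{lem:eta}. Thus $s>0$, and $s=\nu_h+\nu_0-r$ by
  \eqref{eq:dim}.

  The formula for $\sum_fu^{B(f)}$ holds on any Hermitian space $V$ over
  $\Fld$, by induction on the dimension. If $B=0$, expanding $B(f+g)$
  and $B(\theta f+g)$ gives $(\theta-\bar\theta)\eta(f,g)=0$, so $r=0$
  and the sum is $|V|=p^{2s}$. If $B(f_0)\neq0$, then
  $V=\Fld f_0\oplus f_0^\perp$ and the sum factors accordingly. The
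  line contributes $\Gamma_p$, because $B(xf_0)=x^{p+1}B(f_0)$ takes
  each non-zero value in $\fld_p$ exactly $p+1$ times. The space
  $f_0^\perp$ has rank $r-1$ and nullity $s$.
\end{proof}
\begin{remark}
  The proof of this theorem in \cite{L} is already short, and the second
  paragraph above is the same classical count, arranged as an induction.
  The saving so far is modest: Lemma \ref{lem:eta} makes the singularity
  of $\eta$ visible term by term, and replaces Lemmas 2.2 and 2.4 of
  \cite{L} and the exact sequence of the infinite cyclic cover. The
  larger saving comes below, where the same lemma is used to evaluate
  $r$. One-sided sums like $X$ and $Y$ are not new. They correspond to
  the cocycle $(x-y)y^p$ of Mochizuki \cite{M}, and Nosaka \cite{N1}
  interprets such sums as cup products.
\end{remark}

\section{Region colorings}\label{sec:regions}
If a component of $D$ has no undercrossing, add a curl to it. The new
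crossing has $\rho=\omega=\lambda$, so $A$, $V$ and $\eta$ are unchanged.
Every arc now ends at exactly one crossing. The Alexander matrix $M(t)$,
whose rows are the relators \eqref{eq:relator}, is therefore square, say
of size $n$. Writing functions on the arcs as columns, and a dot for
$d/dt$, we have
\[
  V=\{\,f\mid M(\theta)f=0\,\}\quad\text{and}\quad
  \dot M(\theta)f=\delta f.
\]
Let $W$ be the space of rows $w$ with $wM(\theta)=0$. Since $M$ is
square, $\dim W=\dim V$.

The next lemma builds the elements of $W$ from colorings of regions, the
shadow colorings of \cite{CKS}. The idea of obtaining relations among
the rows of an Alexander matrix from shadow colorings appears in Ishii
and Oshiro \cite{IO}. For the use of winding numbers in cocycle sums,
compare Kamada, Lebed and Tanaka \cite{KLT}.
\begin{lemma}\label{lem:dual}
  There is a conjugate-linear bijection $w\colon V\to W$ such that
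  \[
    \eta(f,g)=\cism(1-\bar\theta)\,w(g)\dot M(\theta)f
    \quad\text{for $f,g\in V$.}
  \]
\end{lemma}
\begin{proof}
  The crossings cut the projection of $K$ into edges, and we regard a
  function on the arcs as a function on the edges. At a crossing, label
  the edges as in Figure \ref{fig:crossing}. Thus $e_1\subset\rho$ and
  $e_2\subset\omega$ bound the corner lying to the right of both
  strands, and $e_3\subset\lambda$ and $e_4\subset\omega$ are opposite
  to them. The incoming edges are $e_1,e_4$ at a positive crossing, and
  $e_2,e_3$ at a negative one. Each edge has one head and one tail, so
  any $\Fld$-valued function $J$ on the edges satisfies
  \begin{equation}\label{eq:flow}
    \sum_c\sign(c)\bigl(J(e_1)-J(e_2)-J(e_3)+J(e_4)\bigr)=0.
  \end{equation}

\setlength{\unitlength}{1pt}
\begin{figure}
\begin{center}
\begin{picture}(260,120)(-55,-68)
\put(0,-40){\vector(0,1){80}}
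\put(40,0){\line(-1,0){35}}
\put(-5,0){\vector(-1,0){35}}
\put(43,-2){$e_1$}
\put(-4,44){$e_2$}
\put(-52,-2){$e_3$}
\put(-4,-48){$e_4$}
\put(16,16){$x$}
\put(-30,16){$x^{g\omega}$}
\put(14,-22){$x^{g\rho}$}
\put(-25,-66){$\sign(c)=1$}
\put(150,-40){\vector(0,1){80}}
\put(110,0){\line(1,0){35}}
\put(155,0){\vector(1,0){35}}
\put(193,-2){$e_1$}
\put(146,44){$e_4$}
\put(98,-2){$e_3$}
\put(146,-48){$e_2$}
\put(166,-22){$x$}
\put(120,-22){$x^{g\omega}$}
\put(164,16){$x^{g\rho}$}
\put(121,-66){$\sign(c)=-1$}
\end{picture}
\end{center}
\caption{}
\label{fig:crossing}
\end{figure}

  Let $g\in V$. Give the unbounded region the color $0$, and color the
  other regions by the rule that passing over an edge $e$ from right to
  left changes $x$ to $x^{g(e)}$. This is well defined because the plane
  is simply connected and the two routes around a crossing agree:
  $(x^{g\rho})^{g\omega}=(x^{g\omega})^{g\lambda}$. Let $x(e)$ be the
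  color on the right of $e$, and put $v(e)=\overline{g(e)-x(e)}$. At a
  crossing, the colors on the right of $e_1,\ldots,e_4$ are $x$, $x$,
  $x^{g\omega}$, $x^{g\rho}$. So the values $v_j=v(e_j)$ satisfy
  \begin{equation}\label{eq:v}
    v_1-v_2=\overline{\delta g},\qquad v_3=\bar\theta v_1,\qquad
    v_4=v_2-(1-\bar\theta)v_1.
  \end{equation}
  Define the row $w(g)$ by $w(g)_c=\sign(c)v_1$. It is conjugate-linear
  in $g$.

  For any function $z$ on the arcs, \eqref{eq:v} gives
  \begin{equation}\label{eq:local}
    v_1\,z\rho-v_2\,z\omega-v_3\,z\lambda+v_4\,z\omega
    =\bar\theta v_1\bigl(M(\theta)z\bigr)_c.
  \end{equation}
  Taking $J=vz$ in \eqref{eq:flow}, we get $w(g)M(\theta)z=0$ for all
  $z$. Hence $w(g)\in W$.

  Suppose that $w(g)=0$. By \eqref{eq:v}, $v$ vanishes on the first edge
  of every arc and does not change at overcrossings, so $v=0$. Each edge
  then has the color of the region on its right. Since $x^x=x$, it also
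  has the color of the region on its left. All colors are therefore
  equal to that of the unbounded region, and $g=0$. Thus $w$ is
  injective, and it is bijective because $\dim W=\dim V$.

  Finally, let $f\in V$, and take $J=kvf$ in \eqref{eq:flow}, where
  $k(e)$ is the winding number of $D$ about the region on the right of
  $e$. At each crossing, $k(e_3)=k(e_4)=k(e_1)+1=k(e_2)+1$, and
  \eqref{eq:local} vanishes for $z=f$. So the bracket in \eqref{eq:flow}
  reduces to $-(v_1\,f\rho-v_2\,f\omega)$, and
  \[
    0=\sum_c\sign(c)\bigl(v_1\,f\rho-v_2\,f\omega\bigr)
     =w(g)\dot M(\theta)f
      +\sum_c\sign(c)\,f\omega\,\overline{\delta g}.
  \]
  Lemma \ref{lem:eta} now gives the formula for $\eta$.
\end{proof}

\section{The radical}\label{sec:rad}
The following statement comprises Conjectures 1 and 2 of \cite{L}.
\begin{theorem}\label{thm:rad}
  For every link, $\rank\eta=\nu_h'$, and $\rad\eta$ consists of the
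  $f\in V$ that vanish on $\{\,a\in A\mid ha=0\,\}$.
\end{theorem}
\begin{proof}
  Since $\Lambda_p$ is a principal ideal domain, there are invertible
  matrices $P$ and $Q$ over $\Lambda_p$ for which $\Delta=PMQ$ is
  diagonal, with entries $d_1,\ldots,d_n$. Then
  $A\cong\bigoplus_j\Lambda_p/(d_j)$, and the summands have generators
  $a_j$ such that, for $f\in V$, the column $\xi=Q(\theta)^{-1}f$ has
  entries $f(a_j)$. Let $I$ be the set of $j$ with $h\mid d_j$,
  including those with $d_j=0$, and write $d_j=hm_j$ for $j\in I$. The
  $f(a_j)$ with $j\in I$ are coordinates on $V$. By Lemma
  \ref{lem:dual}, as $g$ runs through $V$, the row
  $y=w(g)P(\theta)^{-1}$ runs through all solutions of
  $y\Delta(\theta)=0$, that is, all rows supported on $I$.

  Differentiate $\Delta=PMQ$ at $t=\theta$, and multiply by $y$ on the
  left and $\xi$ on the right. The terms containing $\dot P$ and
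  $\dot Q$ vanish, because $M(\theta)f=0$ and $w(g)M(\theta)=0$. Hence
  \[
    w(g)\dot M(\theta)f=y\dot\Delta(\theta)\xi
    =\dot h(\theta)\sum_{j\in I}y_j\,m_j(\theta)f(a_j),
  \]
  where $\dot h(\theta)=\theta-\bar\theta\neq0$. By Lemma
  \ref{lem:dual}, the rank of $\eta$ is the number of $j\in I$ with
  $m_j(\theta)\neq0$. These are the $j$ for which $h$ divides $d_j$
  exactly once, so there are $\nu_h'$ of them. Also, $f\in\rad\eta$ iff
  $f(m_ja_j)=0$ for all $j\in I$, and the elements $m_ja_j$ generate
  $\{\,a\in A\mid ha=0\,\}$.
\end{proof}
Together with Theorem \ref{thm:main}, this gives the invariant
explicitly.
\begin{corollary}
  For every link $K$ and every quadratic quandle,
  \[
    \Phi_\phi(K)=\Gamma_p^{\nu_h'}\,p^{2(\nu_0+\nu_h-\nu_h')}.
  \]
  In particular, $\Phi_\phi(K)$ depends only on the mod $p$ Alexander
  module of $K$.
\end{corollary}
Theorem 4.5, Corollary 4.6 and Theorem 5.7 of \cite{L}, on torus links
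and two-bridge knots, are special cases of Theorem \ref{thm:rad}. The
torus links left open there are covered as well.
\begin{remark}
  Lemma \ref{lem:dual} can be viewed as a diagrammatic form of
  Blanchfield duality \cite{B}, with $\dot M$ in the role of a Bockstein
  map. The closest earlier result we know in this direction is due to
  Nosaka \cite[Theorem A.1]{N2}. He shows that $S$-equivalent knots have
  equivalent $2$-cocycle invariants for all Alexander quandles, so that
  for knots these invariants are determined in principle by the
  Blanchfield pairing. Carter, Harris, Appiou Nikiforou and Saito
  \cite{CHNS} relate cocycle invariants to Alexander matrices through
  obstructions to lifting colorings. Liu \cite{Liu} describes a lifting
  obstruction by an alternating form, in a study of local moves. We know
  of no earlier proof of Theorem \ref{thm:rad}.
\end{remark}

\end{document}
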